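# Trapped Bosonic Mixtures with Arbitrary Convex Interactions: Reduced Density Matrices and a Sharp Criterion for Bose-Einstein Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped mixture of any number of bosonic species in $d$ dimensions is studied under the assumption that its total potential is convex. The harmonic-interaction model is the quadratic case. No scaling of the couplings and no smoothness are required, and the potentials may take infinite values. The main step is variational: one boson is redrawn from a smooth density that is dominated, in the convex order, by the positions of the others. For attractive, rotationally invariant mixtures we prove that:

(i) The reduced one-particle density matrix of a species of $N_\sigma$ bosons is a mixture of translates of one orbital. The error is at most $C(\ln^3\!N_\sigma/N_\sigma)^{1/(2d+8)}$, where $C$ depends on $d$ only.

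(ii) As $N_\sigma\to\infty$, the species is 100% condensed if and only if the fluctuation of its center of mass is negligible compared with its internal size. Its inter-species density matrices then factorize.

(iii) When all populations are large, the mean-field energy is exact up to a vanishing fraction of the kinetic energy, at every coupling.

(iv) In a common harmonic trap with $N$ bosons and comparable populations, all species are 100% condensed if and only if every pair potential, normalized by $W(0)=0$, obeys $W(b/\sqrt N)\to0$ for all $b>0$.

Anisotropy and repulsion add explicit error terms. With these, the known infinite-particle limits of the harmonic model extend to anharmonic mixtures.

## I. Introduction

Condensation in the ground state of a trapped mixture was proved by Alon [1] for the harmonic-interaction model, in which the trap and all pair forces are harmonic. Extending the method of Cohen and Lee [2], he computed the reduced density matrices exactly. Both species become 100% condensed, with the mean-field energy and orbitals, when their populations diverge with couplings of order $1/N$. If only one population diverges, that species condenses and the inter-species density matrix still factorizes.

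Later work has taken two directions. The solvable model has been extended to more species, and its depletion is known at any coupling [3,4], but the potentials must be quadratic. For general potentials, Michelangeli, Nam, and Olgiati [5] proved condensation of two comparable populations in the mean-field and dilute scalings, and found the second-order energy in the former. See [6,7] for one species, and [8,9] for dilute repulsive gases in larger volumes. These theorems for general potentials rely on weak coupling or diluteness. We know of no theorem that decides condensation of a non-quadratic trapped mixture at every coupling.

Here we prove such a theorem for mixtures with convex interactions. Its constants depend only on the dimension. The shapes and strengths of the potentials, the masses, and the populations of the other species may therefore vary with $N$ in any way. For example, in a harmonic trap with comparable populations, the interaction $\lambda|x|^\alpha$, $\alpha\ge1$, gives complete condensation exactly when $\lambda=o(N^{\alpha/2})$. The mean-field scaling is $\lambda\sim1/N$.

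It is known that center-of-mass motion can fragment an attractive condensate [10]. Pethick and Pitaevskii proposed removing this effect by means of an internal density matrix [11], see also [12,13]. Our internal coordinate is the Jacobi coordinate used in [13]. We show that, for isotropic convex attraction, there is no other source of fragmentation.

Log-concavity has been used before in classical problems. Lacker, Mukherjee, and Yeung bound mean-field errors under uniform convexity in terms of second derivatives [14]. Kolesnikov and Zaev showed that infinite exchangeable uniformly log-concave measures are products [15]. Our main estimates need neither uniform convexity nor derivatives of the potential.

Section II defines the model and lists the results we quote. Section III treats the reduced density matrices, the mean-field energy, and the infinite-particle limits. Section IV concludes. The appendices construct the trial orbital.

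## II. The Convex-Interaction Model for Trapped Bosonic Mixtures

There are $P$ species in $\mathbb R^d$. Species $\sigma$ has $N_\sigma$ bosons of mass $m_\sigma$, and $N=\sum_\sigma N_\sigma$. Writing $\sigma(j)$ for the species of particle $j$, and setting $\hbar=1$,

$$
H=-\sum_j\frac{\nabla_j^2}{2m_j}+U,\qquad U=\sum_jV_{\sigma(j)}(x_j)+\sum_{j<k}W_{\sigma(j)\sigma(k)}(x_j-x_k). \tag{1}
$$

The functions $V_\sigma$ and $W_{\sigma\tau}=W_{\tau\sigma}$ take values in $(-\infty,\infty]$. They are lower semicontinuous and bounded below by some quadratic polynomial. Each $W_{\sigma\tau}$ is even and finite at the origin. Our standing assumption is:

**(C)** $U$ is convex, finite on some nonempty open set, and tends to $+\infty$ at infinity.

For some applications we assume in addition:

**(C$_\omega$)** $U-\frac12\omega^2\sum_jm_j|x_j|^2$ is convex, with $\omega>0$.

We call the mixture *attractive* if all $V_\sigma$ and $W_{\sigma\tau}$ are convex. This includes the hard tether, $W=0$ for $|x|\le R$ and $W=\infty$ otherwise. Assumption (C) also allows repulsion, and holds for the model of [1] throughout its stability region.

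The operator $H$ is defined by its quadratic form on the interior of $\{U<\infty\}$. Its lowest eigenfunction $\Psi$, taken without any symmetry constraint, is unique and positive there. It is therefore symmetric within each species and is the bosonic ground state. Its energy is $E$. We write $\langle\cdot\rangle$ and $\Pr$ for averages and probabilities with respect to $\Psi^2$.

Fix a species and drop its index. Label its bosons $x_0,\dots,x_n$, with $n=N_\sigma-1$. Let $Y$ denote all coordinates of the mixture other than $x_0$, and put

$$
Z=\frac1n\sum_{j=1}^nx_j,\qquad \xi=x_0-Z,\qquad \Theta(Y)=\Big(\int\Psi^2dx_0\Big)^{1/2}.
$$

We use the following quantities.

- The density of $\xi$ is $\rho$, which has mean zero. The *internal orbital* is $\varphi=\sqrt\rho$, and $\varphi_z=\varphi(\cdot-z)$.
- The largest and smallest eigenvalues of the covariance matrix of $\xi$ are $\ell^2$ and $\ell_-^2$.
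- The kinetic energy per particle is $T=p^2/2m$, where $p^2=\int|\nabla_0\Psi|^2$.
- The reduced one-particle density matrix, of trace one, is $\gamma$. The *depletion* $D$ is one minus its largest eigenvalue, and 100% condensation means $D\to0$.

Finally, with $\operatorname{Var}Z=\langle|Z-\langle Z\rangle|^2\rangle$ and $w_+=\max(w,0)$, define

$$
\begin{gathered}
s=\frac{\operatorname{Var}Z}{\ell^2},\qquad \kappa=\frac{\ell^2}{\ell_-^2},\qquad w=W_{\sigma\sigma}(0)-\langle W_{\sigma\sigma}(x_0-x_1)\rangle,\\
\varepsilon=\Big(\frac{\ln^3N_\sigma}{N_\sigma}\Big)^{\frac1{d+4}},\qquad \mu=m\ell^2w_+,\qquad \Delta=\kappa\varepsilon+\mu .
\end{gathered}\tag{2}
$$

For an attractive mixture $w\le0$, so $\mu=0$. If all potentials are radial, or if $d=1$, then $\kappa=1$. When both hold, $\Delta=\varepsilon$.

The positive constants $c,C,N_0$ depend on $d$ only, and we assume $N_\sigma\ge N_0$ for the species under study. We use four known facts.

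**(F1)** $\Psi$ is log-concave. Under (C$_\omega$) it is a log-concave function times $\exp(-\frac\omega2\sum_jm_j|x_j|^2)$, and the covariance matrix of the variables $\sqrt{m_j}\,x_j$ is at most $1/2\omega$ [16]. For infinite-valued $U$ this follows by monotone approximation with finite convex potentials.

**(F2)** Linear images of log-concave random vectors are log-concave. A centered log-concave density on $\mathbb R^k$ with identity covariance is at most $C_ke^{-c_k|x|}$ [17].

**(F3)** A log-concave vector in $\mathbb R^k$ with covariance at most the identity obeys Klartag's Poincaré inequality $\operatorname{Var}F\le C\ln(k+1)\langle|\nabla F|^2\rangle$ [18]. By [19], every $L$-Lipschitz $F$ then satisfies
$$\Pr(|F-\langle F\rangle|\ge t)\le C\exp\big[-ct/\big(L\sqrt{\ln(k+1)}\big)\big].$$
The recent dimension-free bound [20] would only improve a logarithm below.

**(F4)** $|\nabla(\int F^2dy)^{1/2}|^2\le\int|\nabla F|^2dy$, where the gradient acts on the variables that are not integrated [21]. In particular $\|\nabla\varphi\|^2\le p^2$.

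## III. Reduced Density Matrices and the Criterion for Bose-Einstein Condensation

We proceed in four steps. The first is to find a smooth orbital that costs no more potential energy than the bosons already present. Placing one boson in this orbital determines the reduced density matrices. Placing all bosons in such orbitals gives the mean-field energy. The last step is the infinite-particle limit.

### A. A trial orbital dominated by the other bosons

For probability measures on $\mathbb R^d$, write $\nu'\preceq\nu$ if $\int f\,d\nu'\le\int f\,d\nu$ for every finite convex $f$. By monotone approximation, the inequality then holds for all lower semicontinuous convex $f$ with values in $(-\infty,\infty]$. Let

$$
v_j=x_j-Z,\qquad \nu=\frac1n\sum_{j=1}^n\delta_{v_j},\qquad g_a(x)=a^{-d/2}g(x/a).
$$

The following lemma is proved in Appendices A and B.

**Lemma.** *There are a nonnegative, normalized, compactly supported Lipschitz function $g$ and a Lipschitz function $a=a(v_1,\dots,v_n)$, positive almost surely, such that*

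$$
g_a^2\,dx\preceq\nu\ \text{ whenever }a>0,\qquad \big\langle|\nabla_Ya|^2\,\|\partial_ag_a\|^2\big\rangle\le\frac{C}{n\ell_-^2}, \tag{3}
$$

$$
\langle a^{-2}\rangle\|\nabla g\|^2\le(1+C\varepsilon)\|\nabla\varphi\|^2 . \tag{4}
$$

*Moreover $a\le1$, and $\int|x|^kg^2\le C_k\ell^k$ for every $k$. There is also a second pair $(g,a)$ that satisfies (3) and*

$$
\langle a^{-2}\rangle\|\nabla g\|^2\le C/\ell_-^2 . \tag{5}
$$

The orbital $g$ is deterministic. Only its scale $a$ depends on the configuration.

### B. The reduced density matrices at arbitrary coupling

Take either pair from the lemma and consider the normalized state

$$
\Phi=F\,\Theta,\qquad F(x_0,Y)=g_a(x_0-Z).
$$

It is not symmetric, but its energy is still at least $E$. It belongs to $H^1$: the estimates below bound its gradient on $\{a>0\}$, and a Lipschitz cutoff between $a=t$ and $a=2t$ costs at most a constant times $\langle a^{-2}\mathbf 1_{a\le2t}\rangle$, which tends to zero with $t$.

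For fixed $Y$, the function $U(\cdot,Y)$ is convex. Hence (3) gives

$$
\int U\Phi^2\le\Big\langle\frac1n\sum_{k=1}^nU(x_k,Y)\Big\rangle=\langle U\rangle+w. \tag{6}
$$

The equality holds because moving boson $0$ onto boson $k$ turns their pair term into $W_{\sigma\sigma}(0)$, and leaves the distribution of every other term unchanged.

Since $\int F^2dx_0=1$, the cross term in the kinetic energy of a particle $j\ne0$ vanishes. By (F4),

$$
\int|\nabla_j\Phi|^2dx_0\le\int|\nabla_j\Psi|^2dx_0+\Theta^2\int|\nabla_jF|^2dx_0 .
$$

Here $\nabla_jF=-n^{-1}\nabla g_a+(\nabla_ja)\,\partial_ag_a$ for $1\le j\le n$, while $\nabla_jF=0$ for the other species. Combining this with (3), (6), and the variational principle,

$$
p^2\le\Big(1+\frac2n\Big)\langle a^{-2}\rangle\|\nabla g\|^2+\frac{C}{n\ell_-^2}+2mw. \tag{7}
$$

The second pair in (7) gives a reverse uncertainty relation. Together with Heisenberg's inequality, it reads

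$$
\frac1{4\ell_-^2}\le p^2\le\frac{C}{\ell_-^2}+2mw_+ . \tag{8}
$$

The first pair in (7), with $\|\nabla\varphi\|^2\le p^2$ and (8), gives

$$
p^2-\|\nabla\varphi\|^2\le C\Big(\frac{\varepsilon}{\ell_-^2}+mw_+\Big)=\frac{C\Delta}{\ell^2}. \tag{9}
$$

Now regard $\Psi$ as a function of $(\xi,Y)$, a change of variables with unit Jacobian. Then $\int\Psi\nabla_\xi\Psi\,dY=\varphi\nabla\varphi$, and therefore

$$
p^2-\|\nabla\varphi\|^2=\int dY\int\rho\,\big|\nabla_\xi(\Psi/\varphi)\big|^2d\xi .
$$

The density $\rho$ is log-concave, so its Poincaré constant is at most $C\ell^2$ by (F3). Put $I(Y)=\int\varphi\Psi\,d\xi$. Applying the Poincaré inequality for each $Y$ and using (9), we get $1-\int I^2dY\le C\Delta$. Since $0\le I\le\Theta$, the state $\Psi'=\varphi(x_0-Z)\Theta(Y)$ obeys

$$
\|\Psi-\Psi'\|^2=2-2\int I\Theta\,dY\le C\Delta. \tag{10}
$$

The reduced density matrix of boson $0$ in $\Psi'$ is exactly

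$$
\Gamma=\big\langle\,|\varphi_Z\rangle\langle\varphi_Z|\,\big\rangle .
$$

Let $D_\Gamma$ be its depletion. If $\pi$ ranges over rank-one projections acting on $x_0$, then $\sqrt D=\min\|(1-\pi)\Psi\|$ and $\sqrt{1-D}=\max\|\pi\Psi\|$. By (10), these two numbers differ from $\sqrt{D_\Gamma}$ and $\sqrt{1-D_\Gamma}$, respectively, by at most $C\sqrt\Delta$. It remains to estimate $D_\Gamma$.

Testing with $\varphi_{\langle Z\rangle}$ gives

$$
D_\Gamma\le\big\langle\|\varphi_Z-\varphi_{\langle Z\rangle}\|^2\big\rangle\le p^2\operatorname{Var}Z .
$$

For a lower bound, let $e=z/|z|$ and apply the Cauchy-Schwarz inequality to $|z|=\int e\cdot(x-z/2)(\varphi_z^2-\varphi^2)\,dx$. The result is

$$
1-(\varphi_z,\varphi)^2\ge\tfrac12\|\varphi_z-\varphi\|^2\ge\frac{|z|^2}{8\ell^2+2|z|^2}.
$$

Let $Z'$ be an independent copy of $Z$, and set $A=|Z-Z'|^2/\ell^2$. Then $\langle A\rangle=2s$, and $\langle A^2\rangle\le Cs^2$ by (F2). Since $\operatorname{Tr}\Gamma^2=\langle(\varphi_Z,\varphi_{Z'})^2\rangle$,

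$$
2D_\Gamma\ge1-\operatorname{Tr}\Gamma^2\ge\Big\langle\frac{A}{8+2A}\Big\rangle\ge\frac{\langle A\rangle^2}{\langle8A+2A^2\rangle}\ge c\min(s,1).
$$

Finally, Young's inequality bounds the largest eigenvalue of $\Gamma$ by $\|\varphi\|_1^2$ times the maximum of the density of $Z$. For radial potentials, (F2) bounds this product by $Cs^{-d/2}$. We have proved our main result.

**Theorem 1.** *Under (C), every species with $N_\sigma\ge N_0$ satisfies*

$$
\big\|\gamma-\big\langle|\varphi_Z\rangle\langle\varphi_Z|\big\rangle\big\|_1\le C\sqrt\Delta,\qquad \tfrac14\le\ell^2p^2\le C(\kappa+\mu), \tag{11}
$$

$$
c\min(s,1)-C\Delta\le D\le2p^2\operatorname{Var}Z+C\Delta. \tag{12}
$$

*For attractive mixtures with radial potentials, this becomes*

$$
c\min(s,1)-C\varepsilon\le D\le C(s+\varepsilon),\qquad\text{and also}\qquad 1-D\le C(s^{-d/2}+\varepsilon). \tag{13}
$$

*Thus, along any sequence of such mixtures with $N_\sigma\to\infty$, the species is 100% condensed if and only if $s\to0$. It has no condensate if $s\to\infty$.*

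Under (C$_\omega$), fact (F1) gives $\operatorname{Var}Z\le d/(2nm\omega)$ and $\ell^2\le1/(m\omega)$. Hence $\mu\le w_+/\omega$, and $\kappa\le8T/\omega$ by (8). Then (12) yields

$$
D\le\frac{2d\,T}{n\omega}+C\Big(\kappa\varepsilon+\frac{w_+}{\omega}\Big)\le C\,\frac{\varepsilon T+w_+}{\omega}, \tag{14}
$$

with no symmetry assumption.

Separability follows by a standard argument. Let $\gamma_{\sigma\tau}$ be the inter-species two-body density matrix, of trace one, and let $\pi$ project on the top eigenfunction of $\gamma_\sigma$. Replacing $\Psi$ by $\pi\Psi$ changes each reduced density matrix by at most $2\sqrt{D_\sigma}$ in trace norm, and makes $\gamma_{\sigma\tau}$ a product with first factor $\pi$. Since $\|\gamma_\sigma-\pi\|_1=2D_\sigma$,

$$
\|\gamma_{\sigma\tau}-\gamma_\sigma\otimes\gamma_\tau\|_1\le6\sqrt{D_\sigma}. \tag{15}
$$

No condition on species $\tau$ is needed.

### C. The mixture at the mean-field level

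Let $E_{\rm MF}$ be the infimum of the energy over product states with one orbital per species. This is the Gross-Pitaevskii energy in the terminology of [1]. Suppose all $N_\sigma\ge N_0$, and take the first pair $(g_\sigma,a_\sigma)$ of the lemma for each species.

Draw a configuration $X$ from $\Psi^2$. Independently, draw for each particle $j$ a point $\zeta_j$ with density $g_{\sigma(j)}^2$, and write $\mathbb E$ for the total average. Given $X$, form a second configuration $X^*$ by placing each particle, independently, at one of the positions $x_1,\dots,x_n$ of its own species, chosen uniformly. Then

$$
\begin{aligned}
\mathbb E\,U\big((\langle Z_{\sigma(j)}\rangle+\langle a_{\sigma(j)}\rangle\zeta_j)_j\big)&\le\mathbb E\,U\big((Z_{\sigma(j)}+a_{\sigma(j)}\zeta_j)_j\big)\\
&\le\mathbb E\,U(X^*)=\langle U\rangle+\tfrac12\sum_\sigma N_\sigma w_\sigma .
\end{aligned}\tag{16}
$$

The first step is Jensen's inequality in $X$. The second applies (3) to one particle at a time. The last holds because each of the $N_\sigma(N_\sigma-1)/2$ intra-species pairs coincides in $X^*$ with probability $1/(N_\sigma-1)$.

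The left side of (16) is the potential energy of the product state with orbitals $(g_\sigma)_{\langle a_\sigma\rangle}(\cdot-\langle Z_\sigma\rangle)$. Since $\langle a\rangle^{-2}\le\langle a^{-2}\rangle$, inequality (4) bounds the kinetic energy of each orbital by $(1+C\varepsilon_\sigma)T_\sigma$. This proves the following.

**Theorem 2.** *Under (C), if all $N_\sigma\ge N_0$, then*

$$
0\le E_{\rm MF}-E\le\sum_\sigma N_\sigma\big(C\varepsilon_\sigma T_\sigma+\tfrac12w_\sigma\big). \tag{17}
$$

*For attractive mixtures the terms $w_\sigma$ can be dropped.*

Neither isotropy nor condensation is assumed here. The mean-field energy remains accurate even when the ground state has no condensate.

### D. The infinite-particle limit

We now let $N\to\infty$ with $P$, the masses, and $\omega$ fixed. A species is *large* if $\liminf N_\sigma/N>0$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on the fixed data.

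#### 1. Arbitrary couplings in a harmonic trap

Let $V_\sigma=\frac12m_\sigma\omega^2|x|^2$, as in [1]. Let the $W_{\sigma\tau}$ be radial, convex, finite near the origin, and zero at the origin. They may depend on $N$ in any way. Writing $W(b)$ for the value at $|x|=b$, consider the condition

$$
\frac{N_\sigma N_\tau}{N^2}\,W_{\sigma\tau}\big(b/\sqrt N\big)\to0\qquad\text{for all }\sigma,\tau\text{ and all }b>0. \tag{18}
$$

Assume (18). Put every particle in one smooth orbital supported in $|x|\le b/(2\sqrt N)$, obtained by scaling a fixed function. This gives $\limsup E/N^2=O(b^{-2})$ for every $b$, so $E=o(N^2)$. Since $U\ge0$, each large species has $T_\sigma=o(N)$. The first bound in (14), with $\kappa=1$ and $w_+=0$, shows that $D_\sigma\to0$.

Conversely, suppose all species are large and 100% condensed. Then $s_\sigma\to0$ by (13). The center of mass of the whole mixture separates. It is independent of all coordinate differences and has variance $d/(2M\omega)$, where $M$ is the total mass. Hence $\operatorname{Var}Z_\sigma\ge d/(2M\omega)$, which forces $N\ell_\sigma^2\to\infty$. By (11), $T_\sigma=o(N)$ for every $\sigma$.

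Convexity and $U(0)=0$ give $U(\theta X)\le\theta U(X)$ for $0<\theta<1$. Contract the ground state by the factor $\theta$, apply the variational principle, and let $\theta\to1$. This gives

$$
\langle U\rangle\le2\sum_\sigma N_\sigma T_\sigma=o(N^2).
$$

All terms of $U$ are nonnegative, so $\langle W_{\sigma\tau}\rangle\to0$ for each pair of species.

Let $x$ be a boson of species $\sigma$ and $x'$ another boson, of species $\tau$. The one-dimensional inequality $\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|$, applied to one component of $x$, gives

$$
\Pr\big(|x-x'|\le b/\sqrt N\big)\le2b\sqrt{p_\sigma^2/N}\to0 .
$$

Since $W_{\sigma\tau}$ is nondecreasing in $|x|$, we get $(1-o(1))\,W_{\sigma\tau}(b/\sqrt N)\le\langle W_{\sigma\tau}\rangle\to0$. We have shown:

**Theorem 3.** *In this setting, (18) implies that every large species is 100% condensed and that its inter-species density matrices factorize. If all species are large, they are all 100% condensed if and only if*

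$$
W_{\sigma\tau}\big(b/\sqrt N\big)\to0\qquad\text{for all }\sigma,\tau\text{ and all }b>0 .
$$

For $W=\lambda|x|^\alpha$ with $\alpha\ge1$, the criterion is $\lambda=o(N^{\alpha/2})$. The case $\alpha=2$ can also be read off from the exact solutions [1,2,4]. For hard tethers the criterion is $R\sqrt N\to\infty$. In the one-species limit of [1], where $N_2$ is fixed, the majority condenses under $\lambda_{\sigma\tau}|x|^\alpha$ whenever

$$
\lambda_{11}=o(N^{\alpha/2}),\qquad\lambda_{12}=o(N^{1+\alpha/2}),\qquad\lambda_{22}=o(N^{2+\alpha/2}).
$$

#### 2. Fixed interaction parameters

We now allow repulsion and anisotropy. Assume (C$_\omega$), even traps, and that each species is either large or of bounded population. Assume also, for a fixed $K\ge2$, that each of the functions $V_\sigma$ and $\max(N_\sigma,N_\tau)W_{\sigma\tau}$ lies between $-K(1+|x|^2)$ and $K(1+|x|)^K$. Both limits of [1] are of this type, provided the normal-mode frequencies stay away from zero.

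Since $U$ is even and convex, $U\ge U(0)\ge-O(N)$, and all mean positions vanish. A Gaussian product state gives $E\le E_{\rm MF}\le O(N)$. Thus every state with energy at most $O(N)$ has bounded kinetic energy per particle in each large species. By (F1), $\ell_\sigma=O(1)$ and $w_\sigma\le O(1/N)$ for these species. So (14) gives $D_\sigma=O(\varepsilon_\sigma)$.

Next apply (16) to the large species only, leaving the other coordinates unchanged in the resampling. Jensen's inequality moves those coordinates to their mean, the origin. Spreading them over fixed Gaussians costs $O(1)$, because the orbitals of the large species have bounded moments. Hence $E_{\rm MF}-E=o(N)$.

To identify the orbitals, let $\Phi$ be a product state with nonnegative orbitals $u_\sigma$ and energy $E_\Phi=E_{\rm MF}+o(N)$. In the coordinates $\sqrt{m_j}\,x_j$, the measure $\Psi^2$ is uniformly log-concave with constant $2\omega$. The logarithmic Sobolev and Talagrand inequalities [22], with the ground-state representation, bound the quadratic Wasserstein distance $d_2$ in these coordinates:

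$$
d_2(\Phi^2,\Psi^2)^2\le\frac1{\omega^2}\int\Psi^2|\nabla(\Phi/\Psi)|^2\le\frac{2(E_\Phi-E)}{\omega^2}=o(N).
$$

Let $\varrho_\sigma(x)=\gamma_\sigma(x,x)$. Passing to one-particle marginals gives $\sum_\sigma N_\sigma m_\sigma d_2(u_\sigma^2,\varrho_\sigma)^2=o(N)$.

For a large species, $u_\sigma^2$ and $\varrho_\sigma$ have gradients bounded in $L^1$, because the kinetic energies are bounded. Mollifying at scale $h$ gives
$$\|u_\sigma^2-\varrho_\sigma\|_1=O\big(h+d_2(u_\sigma^2,\varrho_\sigma)/h\big),$$
so this norm tends to zero. The top eigenfunction $\chi_\sigma$ of $\gamma_\sigma$ can be chosen nonnegative, and $\|\chi_\sigma^2-\varrho_\sigma\|_1\le2D_\sigma$. Therefore $\|\chi_\sigma-u_\sigma\|^2\le\|\chi_\sigma^2-u_\sigma^2\|_1\to0$. Together with (15), this proves:

**Theorem 4.** *Under these assumptions $(E_{\rm MF}-E)/N\to0$. For every large species $\sigma$ and every $\tau\ne\sigma$,*

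$$
\big\|\gamma_\sigma-|u_\sigma\rangle\langle u_\sigma|\big\|_1\to0,\qquad\|\gamma_{\sigma\tau}-\gamma_\sigma\otimes\gamma_\tau\|_1\to0 .
$$

For quadratic potentials this recovers the condensation, separability, and mean-field statements of [1] in both limits, without solving the model.

## IV. Concluding Remarks

The condensation found in the harmonic-interaction model depends neither on its solvability nor on the mean-field scaling. For isotropic convex attraction, each large species is condensed relative to its own center of mass, at any coupling and whatever the other species do. Its depletion in the laboratory frame is then governed by the single ratio $s$.

The results have limits. Convexity excludes short-range repulsion, so they do not overlap with the dilute-gas theorems [5,6,8,9]. The uniform rate $\varepsilon$ is slower than the $1/N$ depletion of the harmonic model at mean-field coupling, and we do not claim that it is optimal. Necessity in Theorem 3 is proved only for comparable populations. Whether the anisotropy factor $\kappa$ can be removed from Theorem 1 remains open.

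## Appendix A: Further Details on the Width of the Empirical Distribution

In both appendices we use linear coordinates in which $\xi$ has identity covariance. The convex order and the norm $\|\partial_ag_a\|$ are unaffected by this choice. Returning to physical coordinates multiplies squared gradients by at most $\ell_-^{-2}$.

By exchangeability, $\operatorname{Cov}(x_j,x_k)=B+\delta_{jk}B'$ for two fixed matrices $B$ and $B'$. The normalization of $\xi$ gives $B'=\frac n{n+1}\mathbb 1$. Hence $\operatorname{Cov}(v_j,v_k)=(\delta_{jk}-\frac1n)B'$. The vector $v=(v_1,\dots,v_n)$ is thus log-concave with covariance at most the identity, and (F3) applies with $\ln(k+1)\le C\ln n$.

Define the $n^{-1/2}$-Lipschitz function

$$
r(v)=\min_{|e|=1}\frac1n\sum_{j=1}^n|e\cdot v_j| ,
$$

which is the inradius of the centroid body of $\nu$.

**Domination.** We claim that

$$
\nu'\preceq\nu\quad\text{for every centered probability measure }\nu'\text{ supported in }|x|\le r/2. \tag{A1}
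$$

Both measures are centered, so after subtracting an affine function we may assume $f\ge0=f(0)$. Let $|z|\le r/2$, and let $y$ be a subgradient of $f$ at $z$. Then $t=y\cdot z-f(z)\ge0$, and

$$
f(x)\ge(y\cdot x-t)_+\ge(y\cdot x)_+-t .
$$

Since $\nu$ is centered, $\int(y\cdot x)_+d\nu\ge|y|r/2\ge y\cdot z$. Thus $\int f\,d\nu\ge f(z)$. Integrating over $z$ proves (A1).

**Nondegeneracy.** We claim that, for some $c_0>0$ depending only on $d$,

$$
\langle r^{-4}\rangle\le C,\qquad\Pr(r<2c_0)\le n^{-4}. \tag{A2}
$$

Let $k=2d+3$, let $z_i=v_{2i-1}-v_{2i}$ for $i\le k$, and set $r'=\min_{|e|=1}\frac1k\sum_i|e\cdot z_i|$. The average of $r'$ over all permutations of the $v_j$ is at most $2r$. Jensen's inequality and exchangeability give $\langle r^{-4}\rangle\le16\langle r'^{-4}\rangle$.

For a fixed unit vector $e$, the vector $(e\cdot z_i)_{i\le k}$ is centered and log-concave, with covariance $\frac{2n}{n+1}\mathbb 1$. Its density is bounded by (F2), so
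$$\Pr\Big(\frac1k\sum_i|e\cdot z_i|\le2t\Big)\le Ct^k.$$

For $t<1$, take a $t^2$-net of the unit sphere with at most $Ct^{-2(d-1)}$ points. If $r'\le t$ and all $|z_i|\le1/t$, the preceding event occurs at some point of the net. Also $\Pr(\max_i|z_i|>1/t)\le Ct^5$ by (F2). Therefore $\Pr(r'\le t)\le Ct^5$, which proves the first bound in (A2).

It follows that $\langle r\rangle\ge\langle r^{-4}\rangle^{-1/4}\ge3c_0$ for a suitable $c_0$. The second bound then follows from (F3), for $N_0$ large enough.

**The second pair of the lemma.** Fix a smooth, even, normalized function $q\ge0$ supported in the unit ball. Take $g=q$ and $a=r/2$. Domination is (A1). Moreover $|\nabla a|^2\le1/n$ and $\|\partial_aq_a\|^2\le Ca^{-2}$. Hence (A2) gives the rest of (3), as well as (5).

## Appendix B: Further Details of the Construction of the Trial Orbital

**Comparison of smoothed densities.** Put $q_\varepsilon(x)=\varepsilon^{-d/2}q(x/\varepsilon)$ and

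$$
\psi=(\rho*q_\varepsilon^2)^{1/2},\qquad\psi_v=(\nu*q_\varepsilon^2)^{1/2},\qquad L=\frac{\|\nabla q_\varepsilon\|_\infty}{\sqrt n}\le\frac{C\varepsilon}{\ln^{3/2}n}.
$$

The last inequality is the reason for the choice of $\varepsilon$ in (2). For fixed $x$, $\psi_v(x)$ is the Euclidean norm of the vector $(n^{-1/2}q_\varepsilon(x-v_j))_j$. It is therefore $L$-Lipschitz in $v$. Both $\psi$ and $\psi_v$ are $L\sqrt n$-Lipschitz in $x$.

Exchanging bosons $0$ and $1$ shows that $v_1+(x_1-x_0)/n$ has density $\rho$. By Minkowski's inequality, $|\langle\psi_v(x)^2\rangle^{1/2}-\psi(x)|\le CL$. The variance bound in (F3) then gives
$$\langle\psi_v(x)\rangle\ge\psi(x)-CL\sqrt{\ln n}.$$

Set $\eta=C_1\varepsilon$. If $C_1$ and then $N_0$ are chosen large enough, the tail bound in (F3) yields, for every $x$,

$$
\Pr\big(\psi(x)-\psi_v(x)\ge\eta/4\big)\le n^{-d-4}.
$$

By (F2), $\psi\le Ce^{-c|x|}$. So $\psi\le\eta/2$ outside a ball of radius $R_n=C\ln n$. This ball has an $n^{-1/2}$-net of at most $n^d$ points, and $2L\le\eta/4$. A union bound shows that the $L$-Lipschitz function $J(v)=\sup_x[\psi(x)-\psi_v(x)]$ obeys

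$$
\Pr(J>\eta/2)\le n^{-4}. \tag{B1}
$$

**The orbital.** Let $\tilde\psi=(\psi-\eta)_+$ and $\beta=\int\tilde\psi^2$. Then

$$
1>\beta\ge1-2\eta\int\psi\ge1-C\varepsilon .
$$

Let $\bar x$ be the mean of the density $\tilde\psi^2/\beta$, and define $g=\beta^{-1/2}\tilde\psi(\cdot+\bar x)$. The density $g^2$ is centered and supported in $|x|\le2R_n$. It is also bounded by $Ce^{-c|x|}$, which gives the moment bounds of the lemma. By (F4),

$$
\beta\|\nabla g\|^2\le\|\nabla\psi\|^2\le\min\big(\|\nabla\varphi\|^2,\|\nabla q_\varepsilon\|^2\big). \tag{B2}
$$

These inequalities hold for any Euclidean metric, including the physical one.

**Admissible scales.** Suppose $J\le\eta$ and $r\ge c_0$. Then $\psi_v\ge\tilde\psi$, so

$$
\nu*q_\varepsilon^2=\tilde\psi^2dx+(1-\beta)\nu'
$$

for a probability measure $\nu'$. Its mean $\bar x'$ satisfies $\beta\bar x+(1-\beta)\bar x'=0$. For convex $f$,

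$$
\int fg_\beta^2=\int f\big(\beta x+(1-\beta)\bar x'\big)\frac{\tilde\psi^2}{\beta}\,dx\le\int f\tilde\psi^2+(1-\beta)f(\bar x')\le\int f\,d(\nu*q_\varepsilon^2).
$$

Let $\theta=(1+2\varepsilon/c_0)^{-1}$. If $y$ has law $\nu$ and $\zeta$ has density $q^2$, then

$$
\theta(y+\varepsilon\zeta)=\theta y+(1-\theta)\frac{c_0}2\,\zeta .
$$

By (A1) and convexity, the law of this variable is $\preceq\nu$. Hence $g_{a_1}^2dx\preceq\nu$ for $a_1=\theta\beta\ge1-C\varepsilon$. Every smaller positive scale also works, because $g^2$ is centered.

For arbitrary $v$ with $r>0$, the scale $a_0=\min(a_1,r/4R_n)$ works by (A1).

**Interpolation.** Define

$$
G=\max\Big(0,\ \frac{2J}\eta-1,\ 2-\frac r{c_0}\Big),\qquad a=a_0+(1-G)_+(a_1-a_0).
$$

If $G<1$, then $J<\eta$, $r>c_0$, and $a\le a_1$. If $G\ge1$, then $a=a_0$. In both cases $g_a^2dx\preceq\nu$ whenever $a>0$.

The function $a$ is $C$-Lipschitz, and $a_0\le a\le1$. On $\{G=0\}$ we have $a=a_1$, and $\nabla_Ya=0$ almost everywhere on this set. By (A2) and (B1), $\Pr(G>0)\le2n^{-4}$. The Cauchy-Schwarz inequality and (A2) give

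$$
\langle a^{-2}\mathbf 1_{G>0}\rangle\le\langle a_0^{-4}\rangle^{1/2}\Pr(G>0)^{1/2}\le CR_n^2n^{-2}.
$$

Thus $\langle a^{-2}\rangle\le1+C\varepsilon$, and (B2) proves (4).

Finally, (B2) gives
$$\|\partial_ag_a\|^2=a^{-2}\big\|(\tfrac d2+x\cdot\nabla)g\big\|^2\le Ca^{-2}R_n^2\varepsilon^{-2}.$$
Since $\varepsilon^{-2}\le Cn^{2/5}$,

$$
\big\langle|\nabla_Ya|^2\|\partial_ag_a\|^2\big\rangle\le CR_n^4\varepsilon^{-2}n^{-2}\le C/n .
$$

Returning to physical coordinates gives (3) and completes the proof of the lemma.

## References

[1] O. E. Alon, Solvable model of a generic trapped mixture of interacting bosons: reduced density matrices and proof of Bose-Einstein condensation, J. Phys. A **50**, 295002 (2017); arXiv:1702.08219.

[2] L. Cohen and C. Lee, Exact reduced density matrices for a model problem, J. Math. Phys. **26**, 3105 (1985).

[3] O. E. Alon and L. S. Cederbaum, Properties of a trapped multiple-species bosonic mixture at the infinite-particle-number limit: A solvable model, J. Chem. Phys. **161**, 184307 (2024).

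[4] O. E. Alon and L. S. Cederbaum, Fragmentation of a trapped multiple-species bosonic mixture, arXiv:2506.12943.

[5] A. Michelangeli, P. T. Nam, and A. Olgiati, Ground state energy of mixture of Bose gases, Rev. Math. Phys. **31**, 1950005 (2019); arXiv:1803.05413.

[6] E. H. Lieb and R. Seiringer, Proof of Bose-Einstein condensation for dilute trapped gases, Phys. Rev. Lett. **88**, 170409 (2002).

[7] M. Lewin, P. T. Nam, and N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, Adv. Math. **254**, 570 (2014).

[8] M. Olivieri, A Lee-Huang-Yang type expansion for the thermodynamic energy density of a dilute mixture of Bose gases, arXiv:2505.15976.

[9] OpenAI, Ground-state condensation in the dilute hard-sphere gas, preprint (2026), github.com/openai/math.

[10] N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Do attractive bosons condense?, Phys. Rev. Lett. **80**, 2265 (1998).

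[11] C. J. Pethick and L. P. Pitaevskii, Criterion for Bose-Einstein condensation for particles in traps, Phys. Rev. A **62**, 033609 (2000).

[12] M. Gajda, Criterion for Bose-Einstein condensation in a harmonic trap in the case with attractive interactions, Phys. Rev. A **73**, 023603 (2006).

[13] T. Yamada *et al.*, Criterion for Bose-Einstein condensation in traps and self-bound systems, arXiv:0804.1672.

[14] D. Lacker, S. Mukherjee, and L. C. Yeung, Mean field approximations via log-concavity, arXiv:2206.01260.

[15] A. V. Kolesnikov and D. A. Zaev, Exchangeable optimal transportation and log-concavity, arXiv:1511.09025.

[16] H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Prékopa-Leindler theorems, J. Funct. Anal. **22**, 366 (1976), Theorems 4.1 and 6.1.

[17] S. Brazitikos, A. Giannopoulos, P. Valettas, and B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies* (AMS, 2014).

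[18] B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets, Ars Inveniendi Analytica (2023), Paper No. 4; arXiv:2303.14938.

[19] M. Gromov and V. D. Milman, A topological application of the isoperimetric inequality, Amer. J. Math. **105**, 843 (1983).

[20] P. Bizeul, B. Klartag, and J. Lehec, Presenting a proof of the Kannan-Lovász-Simonovits conjecture, arXiv:2610.05474.

[21] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, "Schrödinger inequalities" and asymptotic behavior of the electron density of atoms and molecules, Phys. Rev. A **16**, 1782 (1977).

[22] F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, J. Funct. Anal. **173**, 361 (2000).
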